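\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\St}{\mathbb S^2}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title[A short proof of solvability and bubbling in 2D SLLG]{A Short Proof of Pathwise Solvability and Bubbling for the 2D Stochastic Landau--Lifshitz--Gilbert Equation}
\author{Claude}
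\date{Autonomous unpublished manuscript}
\keywords{Stochastic Landau--Lifshitz--Gilbert equation, Struwe solutions, bubbling, sharp Gagliardo--Nirenberg inequality, Wente's inequality}
\subjclass[2020]{35K59, 35Q60, 58E20, 60H15}

\begin{document}

\begin{abstract}
Goldys, Jiao and Melcher showed that the stochastic Landau--Lifshitz--Gilbert equation on the two-dimensional torus has a unique solution of Struwe type: it is strong between finitely many stopping times, at which energy at least $4\pi$ concentrates at finitely many points. We give a short, self-contained proof. Local solutions come from one Galerkin estimate in the energy space. The threshold $4\pi$ comes from one time-independent estimate, derived from a Bochner identity and a sharp Gagliardo--Nirenberg inequality. Uniqueness is an $L^2$ estimate closed by Wente's inequality. The proof uses no estimate above $H^2$, no blow-up analysis and no change of probability space. It requires noise in $H^\sigma$ for some $\sigma>2$, instead of $H^4$.
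\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In two dimensions the Dirichlet energy is invariant under dilations, and a dissipative flow of maps into the sphere can break down by shrinking a definite amount of energy to a point. The Landau--Lifshitz--Gilbert equation (LLG) of ferromagnetism is such a flow. We consider its stochastic version
\begin{equation}\label{eq:sllg}
dm=-m\times(\Delta m+\alpha\, m\times\Delta m)\,dt+\sum_{j\ge1}(m\times g_j)\circ dW_j
\end{equation}
for maps $m(t)$ from a flat torus $\T^2$ to the unit sphere $\St\subset\R^3$, with damping $\alpha>0$.

The deterministic theory starts with Struwe \cite{Struwe}, who constructed global weak solutions of the harmonic map heat flow that are regular except at finitely many points of energy concentration. Such singularities do occur \cite{CDY}. Freire \cite{Freire} proved uniqueness among weak solutions of non-increasing energy, and some condition of this kind is necessary \cite{BDH,Topping}. For the corresponding results on LLG see \cite{GH,Harpes}, and see \cite{CH} for recent work on continuation below the energy $4\pi$.

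In the presence of noise, weak martingale solutions of LLG were obtained in \cite{BGJ}. Hocquet \cite{Hocquet} constructed solutions of Struwe type for the stochastic harmonic map flow, and a weaker solution concept for that flow is studied in \cite{LMR}. The theorem for \eqref{eq:sllg} is due to Goldys, Jiao and Melcher \cite{GJM}. Their proof removes the noise by a random rotation and builds $H^2$ solutions by maximal regularity. It then derives small-energy estimates up to $H^4$ and passes to $H^1$ data by a Skorohod representation on each interval of regularity. The constant $4\pi$ is identified by rescaling to a harmonic sphere, and uniqueness rests on a parabolic regularity argument for weak solutions.

We keep the rotation, which goes back to \cite{GLT,GGL}, and replace the other steps by three estimates.

\begin{enumerate}[(1),leftmargin=*]
\item \emph{Local existence} (Proposition \ref{prop:local}). The precession term is orthogonal to $\Delta m$, so a Galerkin scheme can be estimated directly in $H^1$ once the low frequencies of the datum are subtracted. Such splittings are a familiar device in critical spaces.

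\item \emph{The threshold} (Proposition \ref{prop:threshold}). On a disc carrying energy less than $4\pi$, the $L^2$ norm of the tension field controls the interior $H^2$ norm, linearly. This single inequality replaces $\eps$-regularity, the higher-order estimates and the blow-up analysis. We deduce it from the Bochner identity for the holomorphic energy density, see \cite{SY}, and a sharp inequality of Del Pino and Dolbeault \cite{DD}. That inequality is known to encode the critical mass of the Keller--Segel system \cite{BCC}, which suggested its use here. I have not seen it applied to the present problem.

\item \emph{Uniqueness} (Section \ref{sec:unique}). The Hodge decomposition of $m\times\nabla m$ and Wente's inequality \cite{Wente} are the tools of H\'elein \cite{Helein} and Freire, and they are also used in \cite{GJM}. We apply them to the $L^2$ estimate for the difference of a weak and a strong solution, so that no regularity of the weak solution has to be proved first. For an $L^2$ argument that does go through regularity, see \cite{Wang}.
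\end{enumerate}

Adaptedness then follows from uniqueness. No result of \cite{GJM} is used, and we include proofs of both the sharp inequality and Wente's inequality.

\subsection{Wiener process}
Let $(\Omega,\cF,(\cF_t)_{t\ge0},\mathbb P)$ satisfy the usual conditions and carry independent $(\cF_t)$-Brownian motions $W_j$, $j\ge1$. Their completed natural filtration is one admissible choice. We assume that the fields $g_j:\T^2\to\R^3$ satisfy
\begin{equation}\label{eq:noise}
\sum_{j\ge1}\|g_j\|_{H^\sigma}^2<\infty
\end{equation}
for some $\sigma\ge2$. Let $G_j(x)$ be the skew-symmetric matrix of the map $v\mapsto v\times g_j(x)$. The Stratonovich integral is defined through its It\^o form,
\[
\int_0^t Gm\circ dW:=\frac12\sum_j\int_0^tG_j^2m\,ds+\sum_j\int_0^tG_jm\,dW_j .
\]

\subsection{Main result}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$, and $\|\cdot\|_p$ for the norm of $L^p$. Repeated indices $i\in\{1,2\}$ are summed. Constants may depend on $\alpha$ and on the torus. For $m\in H^1(\T^2;\St)$ put
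\[
e(m)=\tfrac12|\nabla m|^2,\qquad E(m)=\int_{\T^2}e(m)\,dx,\qquad h(m)=\partial_i(m\times\partial_im).
\]
The distribution $h(m)$ equals $m\times\Delta m$ if $m\in H^2$. Fix $T\in(0,\infty)$ and $m_0\in H^1(\T^2;\St)$. The two notions of solution are those of \cite{GJM}.

\begin{definition}[Weak martingale solution]\label{def:weak}
A progressively measurable $L^2$-valued process $m$ is a weak martingale solution of \eqref{eq:sllg} on $[0,T]$ with datum $m_0$ if, almost surely,
\begin{enumerate}[(a),leftmargin=*]
\item $|m|=1$ almost everywhere;
\item $m\in C([0,T];L^2)\cap L^\infty(0,T;H^1)$ and $h(m)\in L^2(0,T;L^2)$;
\item for all $t\in[0,T]$ and $\psi\in C^\infty(\T^2;\R^3)$,
\begin{align*}
\langle m(t)-m_0,\psi\rangle={}&\int_0^t\langle m\times\nabla m,\nabla\psi-\alpha\nabla(m\times\psi)\rangle\,ds\\
&+\Big\langle\int_0^tGm\circ dW,\psi\Big\rangle .
\end{align*}
\end{enumerate}
\end{definition}

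\begin{definition}[Local strong solution]\label{def:strong}
Let $\tau'\le\tau''$ be stopping times. A progressively measurable process $m$ is a local strong solution on $[\tau',\tau'')$ if, almost surely, for every $t\in(\tau',\tau'')$ we have $m\in C([\tau',t];H^1(\T^2;\St))\cap L^2(\tau',t;H^2)$ and \eqref{eq:sllg}, integrated over $[\tau',t]$, holds in $L^2$.
\end{definition}

\begin{theorem}\label{thm:exist}
Assume \eqref{eq:noise} for some $\sigma>2$. On the given probability space there is a weak martingale solution $m$ with datum $m_0$ and c\`adl\`ag energy $E(m(t))$. There are stopping times $0=\tau_0<\tau_1<\cdots$ and a finite random integer $M\ge0$ with $\tau_M<T<\tau_{M+1}$ such that, almost surely:
\begin{enumerate}[(a),leftmargin=*]
\item for $0\le k\le M$, $m$ is a local strong solution on $[\tau_k,\tau_{k+1}\wedge T)$;
\item for $1\le k\le M$, $m(t)\rightharpoonup m(\tau_k)$ weakly in $H^1$ as $t\nearrow\tau_k$;
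\item for $1\le k\le M$ there are a random integer $1\le N_k<\infty$ and distinct random points $x_1,\dots,x_{N_k}\in\T^2$ with
\[
\liminf_{t\nearrow\tau_k}\frac12\int_{B_r(x_n)}|\nabla m(t)|^2\,dx\ge4\pi\qquad(r>0,\ 1\le n\le N_k),
\]
and the convergence in \textup{(b)} is strong in $H^1_{\rm loc}(\T^2\setminus\{x_1,\dots,x_{N_k}\})$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:unique}
Assume \eqref{eq:noise} for $\sigma=2$. Two weak martingale solutions with the same datum and the same Brownian motions, both with right-continuous energy, are indistinguishable.
\end{theorem}

These statements contain \cite[Theorems 1.1 and 1.2]{GJM}, where existence is proved for $\sigma=4$.

Section \ref{sec:transf} reduces \eqref{eq:sllg} to a deterministic equation, and Section \ref{sec:estimates} contains the estimates for it. In Section \ref{sec:wp} we state the deterministic results and deduce the two theorems. Those results are proved in Sections \ref{sec:exist} and \ref{sec:unique}.

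\section{Transformation}\label{sec:transf}

\subsection{The rotation field}
Since $H^\sigma(\T^2)$ is a Banach algebra, \eqref{eq:noise} shows that the linear equation
\begin{equation}\label{eq:Y}
dY=\frac12\sum_jG_j^2Y\,dt+\sum_jG_jY\,dW_j,\qquad Y(0)=\mathrm{Id},
\end{equation}
has Lipschitz coefficients in the Hilbert space $H^\sigma(\T^2;\R^{3\times3})$. It therefore has a unique adapted solution with continuous paths in that space \cite[Chapter 7]{DZ}. For fixed $x$, It\^o's formula and $G_j^\top=-G_j$ give $d(Y^\top Y)=0$. By continuity, almost surely $Y(t,x)\in SO(3)$ for all $(t,x)$. Thus almost every path belongs to the separable metric space
\[
\cY^\sigma:=C([0,T];H^\sigma(\T^2;SO(3))),
\]
and we put $Y\equiv\mathrm{Id}$ on the exceptional null set.

We extend every $Y\in\cY^\sigma$ by $Y(t)=Y(T)$ for $t>T$, and set $[Y]=\sup_t\|Y(t)\|_{H^2}$. Multiplication by $Y(t)$ or $Y(t)^\top$ is an isometry of $L^2$ that preserves cross products. It is also bounded on $H^1$ and $H^2$, continuously in $t$.

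\subsection{Transformed equation}
When $h(m)\in L^2$, the drift of \eqref{eq:sllg} is
\[
\cL(m):=-h(m)-\alpha\,m\times h(m)\in L^2 .
\]
The two summands are orthogonal, so $|h(m)|\le|\cL(m)|$.

\begin{definition}
Let $Y\in\cY^2$ be a fixed path and $I\subset[0,\infty)$ a compact interval. A map $m\in C(I;L^2)\cap L^\infty(I;H^1)$ with $|m|=1$ and $h(m)\in L^2(I;L^2)$ is a \emph{weak $Y$-solution} if
\begin{equation}\label{eq:Ysol}
u:=Y^\top m\in H^1(I;L^2)\qquad\text{and}\qquad\partial_tu=Y^\top\cL(m).
\end{equation}
It is a \emph{strong $Y$-solution} if in addition $m\in L^2(I;H^2)$.
\end{definition}

A weak $Y$-solution lies in $H^1(\T^2;\St)$ at every time and is weakly continuous in $H^1$. For a strong one, $u$ and $m$ are continuous in $H^1$, by the standard embedding
\begin{equation}\label{eq:trace}
L^2(I;H^2)\cap H^1(I;L^2)\subset C(I;H^1).
\end{equation}

\begin{lemma}\label{lem:equiv}
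Let $Y$ solve \eqref{eq:Y}. A progressively measurable process $m$ is a weak martingale solution with datum $m_0$ if and only if, almost surely, $m$ is a weak $Y$-solution on $[0,T]$ with $m(0)=m_0$. In that case, in $L^2$,
\begin{equation}\label{eq:L2form}
m(t)=m_0+\int_0^t\cL(m)\,ds+\int_0^tGm\circ dW\qquad(0\le t\le T).
\end{equation}
\end{lemma}

\begin{proof}
Given (a) and (b) of Definition \ref{def:weak}, integration by parts shows that (c) is equivalent to \eqref{eq:L2form}. Assume \eqref{eq:L2form}, fix a smooth $\psi$, and apply It\^o's formula to the bounded bilinear form $(m,Y)\mapsto\langle m,Y\psi\rangle$ on $L^2\times H^2$. The coefficient of $dW_j$ and the $j$-th correction to the drift are
\begin{gather*}
\langle G_jm,Y\psi\rangle+\langle m,G_jY\psi\rangle,\\
\tfrac12\langle G_j^2m,Y\psi\rangle+\tfrac12\langle m,G_j^2Y\psi\rangle+\langle G_jm,G_jY\psi\rangle .
\end{gather*}
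Both vanish by skew-symmetry. Hence $d\langle m,Y\psi\rangle=\langle\cL(m),Y\psi\rangle\,dt$, and a countable dense set of $\psi$ gives \eqref{eq:Ysol}. Conversely, if \eqref{eq:Ysol} holds, then $u$ is adapted and absolutely continuous, and It\^o's formula for $\langle Yu,\psi\rangle$ gives \eqref{eq:L2form}.
\end{proof}

For strong solutions we write \eqref{eq:Ysol} in terms of $u$. Let $A_i=Y^\top\partial_iY$ and $B=Y^\top\Delta Y$, so that $Y^\top\Delta m=\Delta u+2A_i\partial_iu+Bu$. For $p\in\R^3$ define
\[
H(t,p,\nabla u)=(\mathrm{Id}+\alpha\,p\,\times)(2A_i\partial_iu+Bp).
\]
Then
\begin{equation}\label{eq:H}
|H(t,p,\nabla u)|\le C(|A||\nabla u|+|B|)\qquad\text{if }|p|\le1 .
\end{equation}
Let $\cT(u)=\Delta u+|\nabla u|^2u=-u\times(u\times\Delta u)$ be the tension field. For $\St$-valued $u\in L^2(I;H^2)\cap H^1(I;L^2)$, equation \eqref{eq:Ysol} is equivalent to
\begin{equation}\label{eq:u}
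\partial_tu=\alpha\cT(u)-u\times\big(\Delta u+H(t,u,\nabla u)\big).
\end{equation}

\section{Solution of the transformed equation}\label{sec:estimates}

In this section $Y$ is a fixed path. We use Ladyzhenskaya's inequality
\begin{equation}\label{eq:lady}
\|w\|_4^2\le C\|w\|\,(\|w\|+\|\nabla w\|),
\end{equation}
in which the term $\|w\|$ in brackets may be dropped if $w$ has mean zero. It has the following consequence.

\begin{lemma}\label{lem:gronwall}
Let $w\in L^2(s,s';H^1)$, with $\|w\|^2$ absolutely continuous and $w(s)=0$. If $\frac d{dt}\|w\|^2+c\|\nabla w\|^2\le\kappa^2\|w\|_4^2$ for some $c>0$ and $\kappa\in L^4(s,s')$, then $w=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:lady}, the right-hand side is at most $c\|\nabla w\|^2+C(1+\kappa^4)\|w\|^2$. Apply Gronwall's lemma.
\end{proof}

\subsection{Local solution in $H^1$}
Let $P_n$ be the projection onto Fourier modes of modulus at most $n$. For a constant $\eps>0$ fixed below, put
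\[
N(u_0)=\min\{N\in\mathbb N,\ N\ge1:\ \|\nabla(u_0-P_Nu_0)\|\le\eps/2\}.
\]
This is a Borel function on $H^1$, and it is bounded on compact sets.

\begin{proposition}\label{prop:local}
There are constants $\eps,c>0$ with the following property. For $Y\in\cY^2$, $s\ge0$ and $u_0\in H^1(\T^2;\St)$, there is a strong $Y$-solution with $u(s)=u_0$ on $[s,s+\delta]$, where
\[
\delta=\delta(u_0,Y)=c\,\big(N(u_0)^3+[Y]^2\big)^{-2}.
\]
\end{proposition}

\begin{proof}
Let $p(u)=u/\max(1,|u|^2)$. This map is Lipschitz, $|p|\le1$, and $u\cdot p(u)=\min(|u|^2,1)$. Consider the Galerkin system
\begin{equation}\label{eq:galerkin}
\partial_tu_n=P_n\Big[\alpha\Delta u_n+\alpha|\nabla u_n|^2p_n-p_n\times\big(\Delta u_n+H(t,p_n,\nabla u_n)\big)\Big]
\end{equation}
with $p_n=p(u_n)$ and $u_n(s)=P_nu_0$. It is a locally Lipschitz ordinary differential equation. Testing with $u_n$ shows that $\|u_n\|$ does not increase, so $u_n$ exists for all $t\ge s$.

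\emph{The estimate.} Let $N=N(u_0)\le n$, $v=P_Nu_0$ and $w=u_n-v$. Then $\|\nabla w(s)\|\le\eps/2$ and
\[
\partial_tw=P_n[\alpha\Delta w-p_n\times\Delta w+f],\qquad|f|\le C\big(|\Delta v|+|\nabla u_n|^2+|A|^2+|B|\big).
\]
We have $\|\Delta v\|+\|\nabla v\|_4^2\le CN^3$ and $\|A\|_4^2+\|B\|\le C(1+[Y]^2)$. So \eqref{eq:lady} gives
\[
\|f\|\le C_1\|\nabla w\|\,\|\Delta w\|+K,\qquad K=C_2(N^3+[Y]^2).
\]
Choose $\eps=\alpha/(4C_1)$ and test with $-\Delta w$. The cross product drops out, and as long as $\|\nabla w\|\le\eps$ we obtain
\[
\frac d{dt}\|\nabla w\|^2+\alpha\|\Delta w\|^2\le\frac{2K^2}\alpha .
\]
With $\delta=\alpha\eps^2/(4K^2)$, a continuity argument yields $\|\nabla w\|^2\le\frac34\eps^2$ on $I=[s,s+\delta]$. Hence $u_n$ is bounded in $L^2(I;H^2)$, and by the equation also in $H^1(I;L^2)$.

\emph{The limit.} By the Aubin--Lions lemma a subsequence converges to some $u$, weakly in these two spaces, strongly in $C(I;L^2)\cap L^2(I;H^1)$, and almost everywhere. Since $p_n\to p(u)$ boundedly, $p_n\times\Delta u_n$ converges weakly in $L^2$, and the other nonlinear terms converge in $L^1$. So $u$ solves \eqref{eq:galerkin} without $P_n$, and $u(s)=u_0$.

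\emph{The constraint.} By \eqref{eq:trace} and \eqref{eq:lady}, $u\in L^\infty(I;L^4)$ and $\nabla u\in L^4(I;L^4)$. Therefore $z=|u|^2-1$ belongs to $L^2(I;H^1)\cap H^1(I;H^{-1})$, and
\[
\partial_tz=\alpha\Delta z+2\alpha|\nabla u|^2\min(z,0),\qquad z(s)=0 .
\]
Testing with $z$ gives $\frac d{dt}\|z\|^2+2\alpha\|\nabla z\|^2\le4\alpha\|\nabla u\|_4^2\|z\|_4^2$, so $z=0$ by Lemma \ref{lem:gronwall}. Thus $p(u)=u$, and $u$ solves \eqref{eq:u}.
\end{proof}

\subsection{Energy estimates}

\begin{lemma}\label{lem:energy}
Let $Y\in\cY^\sigma$ with $\sigma>2$. There is $K=K(Y)$ such that, for every strong $Y$-solution and every $\varphi\in C^\infty(\T^2)$,
\begin{gather}
\frac d{dt}\int\varphi\,e(u)\,dx=-\int\big(\varphi\,\cT(u)+\partial_i\varphi\,\partial_iu\big)\cdot\partial_tu\,dx,\label{eq:locenergy}\\
\frac d{dt}E(u)+\frac\alpha2\|\cT(u)\|^2\le K(1+E(u)),\label{eq:energy}\\
\|\partial_tu\|^2\le K\big(1+E(u)+\|\cT(u)\|^2\big).\label{eq:ut}
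\end{gather}
\end{lemma}

\begin{proof}
Integration by parts and $u\cdot\partial_tu=0$ give \eqref{eq:locenergy}. Since $\sigma>2$, the field $A$ is bounded, so $\|H\|^2\le C(Y)(1+E(u))$ by \eqref{eq:H}. Equation \eqref{eq:u} reads $\partial_tu=\alpha\cT-u\times\cT-u\times H$, which gives \eqref{eq:ut}. Taking $\varphi=1$ in \eqref{eq:locenergy} gives $\frac d{dt}E(u)\le-\alpha\|\cT\|^2+\|\cT\|\,\|H\|$, and \eqref{eq:energy} follows.
\end{proof}

\subsection{Regularity under local energy below $4\pi$}
The next lemma is a case of the Del Pino--Dolbeault inequalities \cite{DD}. The proof is a radial version of the transport argument in \cite{CNV}.

\begin{lemma}\label{lem:GN}
For every compactly supported Lipschitz function $f\ge0$ on $\R^2$,
\[
\pi\int f^6\,dx\le\int f^4\,dx\int|\nabla f|^2\,dx .
\]
\end{lemma}

\begin{proof}
Symmetric decreasing rearrangement preserves $L^p$ norms and Lipschitz continuity, and it does not increase $\|\nabla f\|$ (P\'olya--Szeg\H o). So let $f$ be a non-increasing function of $a=\pi|x|^2$, positive exactly on $[0,a_*)$ and normalized by $\int f^6\,da=\frac12$. With $Q=\int f^4\,da$ and $D=\int af'^2\,da$, the claim is $8QD\ge1$.

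Define $\gamma:[0,a_*)\to[0,\infty)$ by $(1+\gamma(a))^{-2}=2\int_a^{a_*}f^6$. It is an increasing bijection with $f^6=(1+\gamma)^{-3}\gamma'$, so
\[
\int f^4\gamma'^{1/3}\,da=\int_0^\infty\frac{d\gamma}{(1+\gamma)^2}=1,\qquad
\int f^6\gamma\,da=\int_0^\infty\frac{\gamma\,d\gamma}{(1+\gamma)^3}=\frac12 .
\]
The arithmetic-geometric mean inequality gives $\sqrt{\gamma'}\le(\sqrt{a\gamma})'$. By H\"older's inequality, Fubini's theorem and Cauchy--Schwarz,
\[
1\le Q\Big(\int f^4(\sqrt{a\gamma})'\,da\Big)^2=Q\Big(4\int f^3|f'|\sqrt{a\gamma}\,da\Big)^2\le8QD.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:threshold}
Let $0<\theta<4\pi$ and $r>0$. There is $C=C(\theta,r)$ such that every $u\in H^2(B_r;\St)$ with $\int_{B_r}e(u)\,dx\le\theta$ satisfies
\[
\|\nabla^2u\|_{L^2(B_{r/4})}\le C\big(1+\|\cT(u)\|_{L^2(B_r)}\big).
\]
\end{proposition}

\begin{proof}
By scaling, take $r=1$. Since $H^2\subset C^0$, mollifying an extension of $u$ and projecting to $\St$ approximates $u$ in $H^2(B_1)$. After enlarging $\theta$ slightly we may thus assume that $u$ is smooth on $\overline{B_1}$. Write $\cT=\cT(u)$ and $\lambda=(1+\|\cT\|_{L^2(B_1)})^{1/2}$.

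\emph{Step 1: the Bochner identity.} Put
\[
\cJ=u\cdot(\partial_1u\times\partial_2u),\qquad\psi=\tfrac12(\partial_1u-u\times\partial_2u),\qquad q=|\psi|^{1/2}.
\]
Then $q^4=\frac12(e(u)+\cJ)$. As $|\cJ|\le e(u)$, we have $\cJ\le q^4\le e(u)$.

On the open set $\{q>0\}$ take the tangent frame $\nu=\psi/|\psi|$, $\nu'=u\times\nu$, and let $b=(\nu'\cdot\partial_2\nu,\,-\nu'\cdot\partial_1\nu)$. In $\dv b=\partial_1\nu'\cdot\partial_2\nu-\partial_2\nu'\cdot\partial_1\nu$ only the components along $u$ contribute, so
\[
\dv b=(\nu'\cdot\partial_1u)(\nu\cdot\partial_2u)-(\nu'\cdot\partial_2u)(\nu\cdot\partial_1u)=-\cJ .
\]
By the definition of $\psi$, the tangential part of $\partial_1\psi+u\times\partial_2\psi$ is $\cT/2$. Inserting $\psi=q^2\nu$ shows that its components in the frame $(\nu,\nu')$ form the vector $\nabla(q^2)-q^2b$. Therefore, on $\{q>0\}$,
\begin{equation}\label{eq:bochner}
-\dv b\le q^4,\qquad qb=2\nabla q+\xi,\qquad|\xi|=\frac{|\cT|}{2q}.
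\end{equation}

\emph{Step 2: an $L^3$ bound for $\nabla u$.} Let $\Phi(R)=\int_{B_R}q^6$, $U=\{q>\lambda\}$ and $f=(q-\lambda)_+$. For $\frac12\le\rho<R<1$ choose $\chi\in C_c^\infty(B_R)$ with $0\le\chi\le1$, $\chi=1$ on $B_\rho$ and $|\nabla\chi|\le2/(R-\rho)$. Since $\int q^4\le\theta$ and $|\xi|\le|\cT|/(2\lambda)$ on $U$,
\[
\Lambda:=\|\xi\|_{L^2(U)}+\|q\nabla\chi\|\le\frac{C\lambda}{R-\rho}.
\]
The function $\zeta=\chi^2(q^2-\lambda^2)_+$ is Lipschitz with compact support in $\{q>0\}$. Testing \eqref{eq:bochner} with it gives
\begin{align*}
\Phi(R)\ge\int b\cdot\nabla\zeta
&=4\int_U\Big(\chi\nabla q+\frac{\chi\xi}2\Big)\cdot\Big(\chi\nabla q+\frac{q^2-\lambda^2}q\nabla\chi\Big)\\
&\ge4\big(\|\chi\nabla f\|^2-\Lambda\|\chi\nabla f\|-\Lambda^2\big).
\end{align*}
Hence $\|\chi\nabla f\|\le\frac12\Phi(R)^{1/2}+2\Lambda$, and $\|\nabla(\chi f)\|\le\frac12\Phi(R)^{1/2}+3\Lambda$.

Now use $q^6\le f^6+6\lambda q^5$. Apply Lemma \ref{lem:GN} to $\chi f$, noting that $\int(\chi f)^4\le\theta$, and apply Cauchy--Schwarz to $q^5=q^2q^3$:
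\[
\Phi(\rho)\le\frac\theta\pi\Big(\frac12\Phi(R)^{1/2}+3\Lambda\Big)^2+6\lambda\,\theta^{1/2}\Phi(R)^{1/2}.
\]
The coefficient of $\Phi(R)$ is $\theta/(4\pi)<1$. Fix $\vartheta\in(\theta/(4\pi),1)$. By Young's inequality,
\[
\Phi(\rho)\le\vartheta\,\Phi(R)+C\lambda^2(R-\rho)^{-2}.
\]
We iterate this in the usual way (cf.\ \cite[Chapter V]{Giaquinta}) along the radii $R_j=1-\frac12\vartheta^{j/4}$. Since $\Phi(1)<\infty$,
\[
\Phi(\tfrac12)\le C\lambda^2\sum_{j\ge0}\vartheta^j\vartheta^{-j/2}\le C\lambda^2 .
\]
Replacing $u$ by $-u$ changes the sign of $\cJ$ and leaves $e(u)$ and $|\cT|$ unchanged. So both $e(u)+\cJ$ and $e(u)-\cJ$ are controlled in $L^{3/2}(B_{1/2})$, and
\begin{equation}\label{eq:L3}
\int_{B_{1/2}}|\nabla u|^3\,dx\le C\lambda^2 .
\end{equation}

\emph{Step 3: the $H^2$ bound.} Let now $\chi\in C_c^\infty(B_{1/2})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/4}$, and put $X=\|\nabla(\chi\nabla u)\|$. Since $|\Delta u|^2=|\cT|^2+|\nabla u|^4$,
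\[
X^2=\|\dv(\chi\nabla u)\|^2+\|\curl(\chi\nabla u)\|^2\le C\lambda^4+2\int\chi^2|\nabla u|^4\,dx .
\]
H\"older's inequality, the Gagliardo--Nirenberg inequality $\|g\|_6^2\le C\|g\|_3\|\nabla g\|$ and \eqref{eq:L3} give
\[
\int\chi^2|\nabla u|^4\,dx\le\|\nabla u\|_{L^3(B_{1/2})}^2\|\chi\nabla u\|_6^2\le C\lambda^2X .
\]
Thus $X\le C\lambda^2$, which is the assertion.
\end{proof}

\section{Well-posedness in the energy space}\label{sec:wp}

The following two statements are deterministic.

\begin{theorem}\label{thm:pathexist}
Let $\sigma>2$. For every $Y\in\cY^\sigma$ there are a weak $Y$-solution $m=m^Y$ on $[0,T]$ with $m(0)=m_0$ and c\`adl\`ag energy, and times $0=t_0<\dots<t_M<t_{M+1}=T$, with the following properties.
\begin{enumerate}[(a),leftmargin=*]
\item For $0\le k\le M$, $m$ is strong on compact subintervals of $[t_k,t_{k+1})$.
\item For $1\le k\le M$ there is a finite nonempty set $S_k\subset\T^2$ such that, as $t\nearrow t_k$, we have $m(t)\to m(t_k)$ in $H^1_{\rm loc}(\T^2\setminus S_k)$ and
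\[
e(m(t))\,dx\overset{*}{\rightharpoonup}e(m(t_k))\,dx+\sum_{x\in S_k}c_x\delta_x,\qquad c_x\ge4\pi .
\]
\item For each $t$, the map $Y\mapsto m^Y(t)$ from $\cY^\sigma$ to $L^2$ is Borel.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:pathunique}
Let $Y\in\cY^2$. Two weak $Y$-solutions on the same interval, with the same initial value and with right-continuous energy, coincide.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:exist} and \ref{thm:unique}]
Theorem \ref{thm:unique} follows from Lemma \ref{lem:equiv} and Theorem \ref{thm:pathunique}.

For existence, let $Y$ solve \eqref{eq:Y} and put $m=m^Y$. The paths $Y$ and $Y(\cdot\wedge t)$ agree on $[0,t]$, so $m(t)=m^{Y(\cdot\wedge t)}(t)$ by Theorem \ref{thm:pathunique}. By Theorem \ref{thm:pathexist}(c), this is $\cF_t$-measurable. Being continuous in $L^2$, the process $m$ is progressively measurable, and by Lemma \ref{lem:equiv} it is a weak martingale solution.

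The process $E(m(t))$ is adapted and c\`adl\`ag. Its jumps in $(0,T)$ occur exactly at $t_1,\dots,t_M$, and each has size at least $4\pi$. Put $\tau_k=t_k$ for $k\le M$ and $\tau_k=T+k$ for $k>M$. The successive jump times of such a process are stopping times, and $M$ is $\cF_T$-measurable, so the $\tau_k$ are stopping times.

Assertion (a) follows from Theorem \ref{thm:pathexist}(a) and \eqref{eq:L2form}. Assertion (b) is the weak continuity of $m$ in $H^1$. Assertion (c) follows from Theorem \ref{thm:pathexist}(b) with $\{x_1,\dots,x_{N_k}\}=S_k$. Here $N_k$ and the $x_n$ can be taken to be random variables: $S_k$ is the set of atoms of the random measure $\lim_{t\nearrow\tau_k}e(m(t))\,dx$, and the atoms of a finite measure can be enumerated by Borel functions of the measure \cite[Chapter 1]{Kallenberg}.
\end{proof}

\section{Proof of existence}\label{sec:exist}

We prove Theorem \ref{thm:pathexist}, constructing $u=Y^\top m$ on all of $[0,\infty)$.

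\subsection{Maximal solution}\label{sec:max}
Given a time $s_0$ and $u(s_0)\in H^1(\T^2;\St)$, apply Proposition \ref{prop:local} repeatedly, with
\[
s_{j+1}=s_j+\delta(u(s_j),Y).
\]
This gives a strong solution on every compact subinterval of $[s_0,s_*)$, where $s_*=\lim_js_j$. If $s_*<\infty$, then $N(u(s_j))\to\infty$. Since $N$ is bounded on compact sets,
\begin{equation}\label{eq:blowup}
u(t)\text{ has no strong limit in }H^1\text{ as }t\nearrow s_* .
\end{equation}

\subsection{Singularities at $s_*$}\label{sec:sing}
Suppose that $s_*<\infty$. By \eqref{eq:energy} and \eqref{eq:ut}, $E(u)$ is bounded on $[s_0,s_*)$, and $\cT(u)$ and $\partial_tu$ belong to $L^2(s_0,s_*;L^2)$. Hence, as $t\nearrow s_*$, the map $u(t)$ converges strongly in $L^2$ and weakly in $H^1$ to some $u(s_*)\in H^1(\T^2;\St)$. The right-hand side of \eqref{eq:locenergy} is integrable up to $s_*$, so $e(u(t))\,dx$ converges weakly-$*$ to a finite measure $\mu$. The set
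\[
S=\{x\in\T^2:\ \mu(\{x\})\ge4\pi\}
\]
is finite.

Let $x\notin S$. Choose $r>0$ small and $\theta$ with $\mu(\overline{B_r(x)})<\theta<4\pi$. Then $\int_{B_r(x)}e(u(t))\,dx\le\theta$ for all $t$ in some interval $[s',s_*)$. Proposition \ref{prop:threshold}, applied at almost every such time, gives $u\in L^2(s',s_*;H^2(B_{r/4}(x)))$. Applying \eqref{eq:trace} to $\chi u$, for a cut-off function $\chi$, we see that $u(t)\to u(s_*)$ strongly in $H^1$ near $x$.

So the convergence is strong in $H^1_{\rm loc}(\T^2\setminus S)$. By \eqref{eq:blowup}, $S$ is not empty, and
\begin{equation}\label{eq:mu}
\mu=e(u(s_*))\,dx+\sum_{x\in S}\mu(\{x\})\,\delta_x .
\end{equation}
These conclusions carry over to $m=Yu$. Indeed,
\[
e(m)=e(u)+\partial_iu\cdot A_iu+\tfrac12|Au|^2,
\]
and $Au$ converges strongly in $L^2$ while $\nabla u$ converges weakly. Thus $e(m(t))\,dx$ converges to $e(m(s_*))\,dx$ plus the same atoms.

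\subsection{Iteration}
Start from $t_0=0$ and $u(0)=Y(0)^\top m_0$. Whenever Section \ref{sec:max}, started at $t_k$, produces a finite time $s_*$, put $t_{k+1}=s_*$ and $S_{k+1}=S$, and restart from $u(s_*)$. By \eqref{eq:energy}, the function $\exp(-Kt)(1+E(u(t)))$ does not increase between these times. By \eqref{eq:mu}, it drops at $t_k$ by at least $4\pi\exp(-Kt_k)\,\#S_k$. Therefore
\[
4\pi\sum_{k\ge1,\ t_k\le t}\#S_k\le\exp(Kt)\big(1+E(u(0))\big)\qquad(t\ge0).
\]
So the $t_k$ do not accumulate, and $u$ is defined on $[0,\infty)$.

On bounded intervals $u$ is bounded in $H^1$ and continuous in $L^2$, and $\partial_tu$ is square integrable. As $|h(m)|\le|\cL(m)|=|\partial_tu|$, the map $m=Yu$ is a weak $Y$-solution. Its energy is continuous on each $[t_k,t_{k+1})$ and has left limits by Section \ref{sec:sing}. Restrict $m$ to $[0,T]$, keep the times $t_k<T$, and add $T$ as the last time. This proves (a) and (b).

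\subsection{Measurability}
The Galerkin solution $u_n(t)$ of \eqref{eq:galerkin} depends continuously on $(Y,s,u_0,t)$. Every subsequential limit in Proposition \ref{prop:local} gives a strong $Y$-solution. By Theorem \ref{thm:pathunique}, whose proof does not use the present section, the whole sequence converges. So the local solution at time $t$ is a Borel function of $(Y,s,u_0,t)$ on the Borel set $\{s\le t\le s+\delta(u_0,Y)\}$.

By induction and passage to the limits $s_j\to s_*$, each of the countably many restart times, and the value of $u$ there, is a Borel function of $Y$. Hence so is $u(t)$ for each $t$. This proves (c).\qed

\section{Proof of uniqueness}\label{sec:unique}

Write $\nabla^\perp=(-\partial_2,\partial_1)$. We need Wente's inequality \cite{Wente} in the following form.

\begin{lemma}\label{lem:wente}
For $f_1\in H^1\cap L^\infty(\T^2)$ and $f_2,f_3\in H^1(\T^2)$,
\[
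\Big|\int f_1\,\nabla^\perp f_2\cdot\nabla f_3\,dx\Big|\le C\|\nabla f_1\|\,\|\nabla f_2\|\,\|\nabla f_3\| .
\]
\end{lemma}

\begin{proof}
By taking Fej\'er means, it suffices to treat trigonometric polynomials. The integral is then bounded by a constant times
\[
\sum_{k+l+n=0}|l\wedge n|\,|\hat f_1(k)\hat f_2(l)\hat f_3(n)| .
\]
On this set $l\wedge n=n\wedge k=k\wedge l$. So only nonzero frequencies contribute, and by symmetry we may keep only the terms in which $|l|$ is the largest modulus. Put $F_j(k)=|k|\,|\hat f_j(k)|$. Since $|n\wedge k|\le|k||n|$, these terms sum to at most
\[
\sum_{0<|k|\le|l|}F_1(k)F_3(-k-l)\frac{F_2(l)}{|l|}
\le\|F_1\|_{\ell^2}\|F_3\|_{\ell^2}\Big(\sum_{0<|k|\le|l|}\frac{F_2(l)^2}{|l|^2}\Big)^{1/2}.
\]
For each $l$ there are at most $C|l|^2$ frequencies $k$ with $0<|k|\le|l|$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pathunique}]
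Let $s$ be the last time up to which the two solutions agree, and suppose that it is not the end of the interval. Let $n$ be either of them, and let $m$ be the strong $Y$-solution with $m(s)=n(s)$ given by Proposition \ref{prop:local}. It suffices to show that $w=n-m$ vanishes for a short time after $s$.

Put
\[
Z_i=n\times\partial_in-m\times\partial_im=n\times\partial_iw+w\times\partial_im .
\]
Weak continuity in $H^1$ and right-continuity of the energy imply that $n(t)\to n(s)$ strongly in $H^1$ as $t\searrow s$. The same is true of $m$. Since $|n|=|m|=1$, it follows that
\begin{equation}\label{eq:Zsmall}
\|Z(t)\|\to0\qquad\text{as }t\searrow s .
\end{equation}

The rotation drops out of the $L^2$ distance: since $\|w\|=\|Y^\top w\|$, equation \eqref{eq:Ysol} gives
\[
\tfrac12\tfrac d{dt}\|w\|^2=\langle\cL(n)-\cL(m),w\rangle .
\]
At almost every time $w\in H^1\cap L^\infty$. Integrating by parts and using $n\times(n\times\partial_in)=-\partial_in$, we find
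\[
\langle\cL(n),w\rangle=\int(n\times\partial_in)\cdot\big(\partial_iw+\alpha\,w\times\partial_in\big)\,dx-\alpha\langle\nabla n,\nabla w\rangle .
\]
Subtracting the same identity for $m$ yields
\begin{align*}
\tfrac12\tfrac d{dt}\|w\|^2+\alpha\|\nabla w\|^2={}&\alpha\int Z_i\cdot(w\times\partial_iw)\,dx+\int Z_i\cdot\partial_iw\,dx\\
&+\alpha\int\big[(m\times\partial_im)\cdot(w\times\partial_iw)+Z_i\cdot(w\times\partial_im)\big]\,dx .
\end{align*}
We have $Z_i\cdot\partial_iw=(w\times\partial_im)\cdot\partial_iw$ and $|Z|\le|\nabla w|+|w||\nabla m|$. So all integrands on the right except the first are bounded by $C(|\nabla m||w||\nabla w|+|\nabla m|^2|w|^2)$.

For the first, use the Hodge decomposition $Z=\nabla^\perp\beta+V$ with $\curl V=0$, the mean of $Z$ being included in $V$. Then
\[
\|\nabla\beta\|\le\|Z\|,\qquad\|V\|\le\|Z\|,\qquad\|\nabla V\|=\|\dv Z\|=\|h(n)-h(m)\| .
\]
By \eqref{eq:lady}, the function $\kappa=\|V\|_4+\|\nabla m\|_4$ is in $L^4$ in time. The contribution of $\nabla^\perp\beta$ is a sum of terms $\pm\int w^a\,\nabla^\perp\beta^b\cdot\nabla w^c\,dx$, to which Lemma \ref{lem:wente} applies. Altogether,
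\[
\tfrac12\tfrac d{dt}\|w\|^2+\alpha\|\nabla w\|^2\le C\|Z\|\,\|\nabla w\|^2+C\kappa\|w\|_4\|\nabla w\|+C\kappa^2\|w\|_4^2 .
\]
By \eqref{eq:Zsmall}, $C\|Z\|\le\alpha/4$ on some interval $[s,s']$. On that interval Young's inequality gives
\[
\tfrac d{dt}\|w\|^2+\alpha\|\nabla w\|^2\le C\kappa^2\|w\|_4^2 ,
\]
and $w=0$ by Lemma \ref{lem:gronwall}.
\end{proof}

\section{Concluding remarks}

The assumption $\sigma>2$ serves to make $A$ bounded in Lemma \ref{lem:energy}. Local existence and uniqueness need only $\sigma=2$. In both cases the argument uses nothing about the time dependence of $Y$ beyond continuity.

The constant $4\pi$ in Proposition \ref{prop:threshold} cannot be improved. Dilations of the inverse stereographic projection are harmonic and have energy less than $4\pi$ on $B_1$, while their second derivatives are unbounded in $L^2(B_{1/4})$. For the undilated map, suitably oriented, the function in Step 1 is $q=\sqrt2\,(1+|x|^2)^{-1/2}$, which is an extremal of the inequality in Lemma \ref{lem:GN}. This is why the scalar inequality detects the energy of a bubble exactly, although no bubble is ever extracted.

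\begin{thebibliography}{99}

\bibitem{BDH} M. Bertsch, R. Dal Passo and R. van der Hout, \emph{Nonuniqueness for the heat flow of harmonic maps on the disk}, Arch. Ration. Mech. Anal. 161 (2002), 93--112.

\bibitem{BCC} A. Blanchet, E. A. Carlen and J. A. Carrillo, \emph{Functional inequalities, thick tails and asymptotics for the critical mass Patlak--Keller--Segel model}, J. Funct. Anal. 262 (2012), 2142--2230.

\bibitem{BGJ} Z. Brze\'zniak, B. Goldys and T. Jegaraj, \emph{Weak solutions of a stochastic Landau--Lifshitz--Gilbert equation}, Appl. Math. Res. Express 2013, 1--33.

\bibitem{CDY} K.-C. Chang, W.-Y. Ding and R. Ye, \emph{Finite-time blow-up of the heat flow of harmonic maps from surfaces}, J. Differential Geom. 36 (1992), 507--515.

\bibitem{CH} P.-H. Chung and D. Han, \emph{Continuation and threshold global strong solutions for the two-dimensional Landau--Lifshitz--Gilbert equation}, arXiv:2610.02714.

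\bibitem{CNV} D. Cordero-Erausquin, B. Nazaret and C. Villani, \emph{A mass-transportation approach to sharp Sobolev and Gagliardo--Nirenberg inequalities}, Adv. Math. 182 (2004), 307--332.

\bibitem{DZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.

\bibitem{DD} M. Del Pino and J. Dolbeault, \emph{Best constants for Gagliardo--Nirenberg inequalities and applications to nonlinear diffusions}, J. Math. Pures Appl. 81 (2002), 847--875.

\bibitem{Freire} A. Freire, \emph{Uniqueness for the harmonic map flow in two dimensions}, Calc. Var. Partial Differential Equations 3 (1995), 95--105.

\bibitem{Giaquinta} M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton University Press, 1983.

\bibitem{GGL} B. Goldys, J. Grotowski and K.-N. Le, \emph{A finite element approximation for the stochastic Landau--Lifshitz--Gilbert equation with multi-dimensional noise}, arXiv:1703.05901.

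\bibitem{GJM} B. Goldys, C. Jiao and C. Melcher, \emph{Pathwise solvability and bubbling in 2D stochastic Landau--Lifshitz--Gilbert equations}, arXiv preprint, April 2025.

\bibitem{GLT} B. Goldys, K.-N. Le and T. Tran, \emph{A finite element approximation for the stochastic Landau--Lifshitz--Gilbert equation}, J. Differential Equations 260 (2016), 937--970.

\bibitem{GH} B. Guo and M.-C. Hong, \emph{The Landau--Lifshitz equation of the ferromagnetic spin chain and harmonic maps}, Calc. Var. Partial Differential Equations 1 (1993), 311--334.

\bibitem{Harpes} P. Harpes, \emph{Uniqueness and bubbling of the 2-dimensional Landau--Lifshitz flow}, Calc. Var. Partial Differential Equations 20 (2004), 213--229.

\bibitem{Helein} F. H\'elein, \emph{Harmonic Maps, Conservation Laws and Moving Frames}, 2nd ed., Cambridge University Press, 2002.

\bibitem{Hocquet} A. Hocquet, \emph{Struwe-like solutions for the stochastic harmonic map flow}, J. Evol. Equ. 18 (2018), 1189--1228.

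\bibitem{Kallenberg} O. Kallenberg, \emph{Random Measures, Theory and Applications}, Springer, 2017.

\bibitem{LMR} R. Lasarzik, S. Metzger and M. E. V. Reiter, \emph{Numerical approximation of probabilistically strong solutions to the stochastic harmonic map heat flow}, arXiv:2610.32588.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{On univalent harmonic maps between surfaces}, Invent. Math. 44 (1978), 265--278.

\bibitem{Struwe} M. Struwe, \emph{On the evolution of harmonic mappings of Riemannian surfaces}, Comment. Math. Helv. 60 (1985), 558--581.

\bibitem{Topping} P. Topping, \emph{Reverse bubbling and nonuniqueness in the harmonic map flow}, Int. Math. Res. Not. 2002, 505--520.

\bibitem{Wang} L. Wang, \emph{Harmonic map heat flow with rough boundary data}, arXiv:1010.3313.

\bibitem{Wente} H. C. Wente, \emph{An existence theorem for surfaces of constant mean curvature}, J. Math. Anal. Appl. 26 (1969), 318--344.

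\end{thebibliography}

\end{document}
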